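\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\beql}[1]{\begin{equation}\label{#1}}
\newcommand{\eqn}[1]{(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\av}{\overline{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{{\cal X}}
\newcommand{\ca}{{\cal A}}
\newcommand{\cl}{{\cal L}}
\newcommand{\cg}{{\cal G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Pull-based load distribution with limited information:\\
the case of general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a service system with several large server pools and multiple routers.
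Each pool has its own service time distribution, of which we assume only a finite mean.
Routers try to send customers to idle servers, but their information is limited.
For example, a router may store only a bounded number of pull-messages, or probe only a bounded number of servers.
A router that knows of no idle server routes at random, so a positive fraction of customers may wait even in the many-server limit.

Such systems are commonly analyzed by assuming that the servers are independent, and that customers wait as in an $M/GI/1$ queue with a reduced arrival rate.
For a class of algorithms which contains these examples, we find the stability threshold and prove that this description of the steady state is asymptotically exact at every load below it.
The threshold and the reduced rates depend on the service time distributions only through their means.

The proof uses no monotonicity of the process. It combines a self-averaging property of the $M(t)/GI/1$ queue with an entropy inequality, which shows that fluid limits cannot sustain oscillations.
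\end{abstract}

\section{Introduction}

Under a pull-based load distribution algorithm, idle servers announce themselves by pull-messages, and routers use these messages to assign customers.
For a heterogeneous system with a fixed number of equally loaded routers and exponential service times, it is proved in \cite{St17} that this eliminates waiting in the many-server limit.
In that model each router holds a number of messages proportional to the system size.
A router often knows much less:
\begin{itemize}
\item It may be able to store only a few messages, and the routers may be unequally loaded.
\item The number of routers may be comparable to the number of servers \cite{Lu11}.
\item The servers may be unable to send messages, so that a router has to probe them.
\end{itemize}
In these cases some customers have to be routed blindly. Waiting need not vanish, and the problem is to determine its distribution.

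The usual answer rests on an independence assumption, which goes back at least to \cite{ELZ86}. If servers are independent, blind routing gives each busy server a Poisson flow of constant rate.
Customers then wait as in an $M/GI/1$ queue whose arrival rate is smaller than the actual one.
In this form the prediction was made, heuristically, in \cite{Lu11}.
The difficulty is to show that the rate is indeed constant.
Blind routing responds to the fraction of idle servers, and it affects that fraction with a delay, through the busy periods.
When service times are, say, deterministic, nothing obvious prevents this feedback loop from oscillating forever.

We study a class of algorithms which we call {\em idle-seeking}.
The chance that a customer is routed blindly is asymptotically a function of the current fraction of idle servers, subject to two natural monotonicity conditions.
Arrivals are Poisson, and the arrival rate and the pool sizes grow in proportion to $n\to\infty$.
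Informally, the {\bf main results} (Theorems~\ref{thm-stab} and \ref{thm-main}, Corollary~\ref{cor-wait}) are as follows.
\begin{itemize}
\item A scalar equation determines a reduced arrival rate for each pool. For large $n$, the system is stable if each of these rates is below the service rate of its pool, and unstable if one of them is above it.
\item In the stable case, the stationary distributions concentrate at an explicit equilibrium point. Under symmetric algorithms, servers become independent.
\item The waiting time of a customer served in a given pool converges in distribution to the waiting time in the $M/GI/1$ queue with the reduced rate.
\end{itemize}

Some comments on the scope of these results are in order.
\begin{itemize}
\item The service time distributions are arbitrary. They may be lattice, have infinite variance, and differ between pools.
\item There is no small-load condition. For a single pool, or when routing weights are proportional to service rates, every subcritical load is covered.
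\item The class contains the resource constrained pull-based policy of \cite{GTZ18} in its constrained regime, and an extension of it to $o(n)$ unequally loaded routers. It contains probing for an idle server, as in \cite{ELZ86}, with any number of routers. It also contains a pull-based algorithm with a number of routers proportional to $n$.
\item The class does not contain algorithms whose routers have a slowly changing internal state, such as the original Join-Idle-Queue (JIQ) algorithm of \cite{Lu11} or the multi-router algorithm of \cite{St17}.
\end{itemize}

The closest previous result is \cite{GTZ18}, which obtains the steady-state limit for one router, identical servers and exponential service times.
For non-exponential service times, earlier work on the steady state mostly relies on monotonicity or on a small load.
Waiting is shown to vanish under single-router pull-based routing in \cite{St15} for distributions with decreasing hazard rate, and in \cite{FS17} for general distributions at loads below $1/2$.
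For joining the shortest of $d$ queues, \cite{BLP12} assumes a decreasing hazard rate or a small load.
Paper \cite{VH19a} treats several pull and push strategies for a subclass of the distributions with decreasing hazard rate.
Paper \cite{VH19b} computes the fixed point of related work sharing models with phase-type service times, and leaves the convergence of stationary distributions open.
All distributions and all loads are covered in \cite{BLP12,SS21} for rules, such as joining the least of $d$ workloads, which observe the workloads and are monotone in them.
A rule that favors idle servers is not monotone in this sense.
To our knowledge, the limit has not been established for general service times under any of our example algorithms, even with identical servers.

Our proof borrows two ideas.
Lemma~\ref{lem-self} is a form of the self-averaging property of the $M(t)/GI/1$ queue, discovered by Rybko and Shlosman \cite{RS05,RSV06} in their work on the Poisson hypothesis for closed networks; we include a short proof.
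Pairing a monotone feedback with a measure that has equal marginals is the idea behind the multipliers of Zames and Falb \cite{ZF68} for linear time-invariant systems.
Our system is not of that type, because the feedback changes the law of the busy periods.
The new step is the entropy inequality \eqn{eq-entropy}, which accounts for this exactly and holds for each pool separately.

\subsection{Basic notation}

We write $z^+=\max\{z,0\}$, $\one\{\cdot\}$ for an indicator, $\delta_0$ for the unit mass at $0$, and $Dist[X]$ for the distribution of $X$.
For a measure $x$ and a function $f$, $x[f]=\int f\,dx$.
Convergence in distribution is denoted by $\Rightarrow$, and {\em w.p.1} stands for {\em with probability one}.
The argument $\infty$ of a process refers to its stationary distribution.

\subsection{Paper organization}

Section~\ref{sec-model} defines the model and states the results.
Fluid limits are introduced in Section~\ref{sec-fluid}.
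Section~\ref{sec-busy} studies the busy periods along a stationary fluid limit, and Section~\ref{sec-const} uses them to show that such a limit cannot oscillate.
Theorems~\ref{thm-stab} and \ref{thm-main} are proved in Sections~\ref{sec-proof-stab} and \ref{sec-proof-main}.
Section~\ref{sec-alg-proof} verifies our assumptions for the example algorithms, and Section~\ref{sec-concl} concludes.

\section{Model and main results}
\label{sec-model}

\subsection{Model structure}

{\bf Arrival process.} Customers arrive as a Poisson process of rate $\lambda n$, $\lambda>0$, and are routed immediately.

{\bf Servers.} There are $n$ servers in $J$ pools. Pool $j$ has $N_j=\beta_j n$ servers, where $\beta_j>0$ and $\sum_j\beta_j=1$.
A customer sent to pool $j$ has a service time with distribution $F_j$ on $(0,\infty)$ and mean $\tau_j<\infty$.
It is drawn after the routing decision, independently of the past.
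Buffers are infinite, and each server works at unit rate whenever it has work.
The workload of server $i$ is $W^n_i(t)$, and the server is {\em idle} if $W_i^n(t)=0$.

{\bf Routing weights.} We fix weights $c_j>0$ with $\sum_j\beta_jc_j=1$, and put $\theta_j=c_j\tau_j$.
A {\em random server} is one chosen so that each server of pool $j$ has probability $c_j/n$.
The choice $c_j\equiv1$ is oblivious of the server types.

Let $x^n_j(t)$ be the empirical distribution of the workloads in pool $j$. Then
$$
y^n_j(t)=x^n_j(t)(\{0\}),\qquad u^n(t)=\sum_j\beta_jc_jy^n_j(t)
$$
are the fraction of idle servers in pool $j$ and the probability that a random server is idle.
We view $x^n=(x^n_j)$ as an element of the space $\cx$ of $J$-tuples of probability measures on $[0,\infty]$.
With the weak topology, $\cx$ is a compact metric space.

\subsection{Asymptotic regime}

We let $n\to\infty$ with $\lambda,\beta_j,c_j,F_j$ fixed, and assume that the load is subcritical:
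\beql{eq-load}
\lambda<\sum_j\beta_j/\tau_j .
\end{equation}

\subsection{Idle-seeking routing algorithms}
\label{sec-alg}

Let $K:[0,1]\to(0,\infty)$ be continuous, and let $A(u)=\lambda-uK(u)$. We assume that
\beql{eq-mono}
K \mbox{ and } A \mbox{ are non-increasing, and } A(1)\ge0 .
\end{equation}
Here $K(u)$ is the rate, per unit weight, at which an idle server is found by the routers, and $A(u)$ is the rate of blind routing.
Condition \eqn{eq-mono} says that when more servers are idle, no more customers are routed blindly, and each idle server is found no sooner.

\begin{definition}[Idle-seeking algorithm]
\label{def-is}
An algorithm is idle-seeking, with rate function $K$, if the following holds.
\begin{itemize}
\item[(a)] The workloads, together with a memory variable taking finitely many values, form a Markov process $S^n(\cdot)$.
The memory changes only at arrivals, when a server becomes idle, or at the points of finitely many Poisson clocks.
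Among the states with all servers idle there is one, denoted $o$, which can be reached from each of them.
\item[(b)] Each customer is either {\em informed}, and is sent to an idle server, or {\em blind}, and is sent to an independently chosen random server.
The probability that a customer is blind is a function of the current state; we denote it by $\alpha^n(t)/\lambda$.
\item[(c)] The number $D^n_j(t)$ of informed customers sent to pool $j$ in $(0,t]$ satisfies, for each $t$ and uniformly in the initial state,
\beql{eq-rate}
\E\left|\frac{D^n_j(t)}{N_j}-c_j\int_0^tK(u^n(s))\,y^n_j(s)\,ds\right|\to0 .
\end{equation}
\end{itemize}
\end{definition}

Blind customers arrive at a server of pool $j$ with intensity $c_j\alpha^n(t)$.
Subtracting the informed customers from all customers, we obtain from \eqn{eq-rate} that, uniformly in the initial state,
\beql{eq-blind}
\E\left|\int_0^t[\alpha^n(s)-A(u^n(s))]\,ds\right|\to0 .
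\end{equation}

The following are our three examples.

{\bf PULL($B$): bounded memory.}
There are $R=o(n)$ routers, and $R$ may be fixed.
Router $r$ receives a fraction $\ell_r/R$ of the arrivals.
The $\ell_r$ average to $1$, they lie in a fixed compact subset of $(0,\infty)$, and their empirical distribution converges to a distribution $\cl$.
An idle server in pool $j$ sends pull-messages at Poisson rate $\nu c_j$, where $\nu>0$, each to a uniformly chosen router.
A message is stored, unless the router already holds $B\ge1$ messages or the sender already has a stored message.
A router assigns a customer according to one of its messages, chosen uniformly. If it has none, the customer is blind.
When a server receives a customer, its stored message is deleted.
With one router and one pool, this is the policy of \cite{GTZ18}.
Put $p_k(z)=z^k/(1+z+\dots+z^B)$, and
$$
K(u)=\nu\int\Big[1-p_B\Big(\frac{\nu u}{\lambda\ell}\Big)\Big]\cl(d\ell),\qquad
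A(u)=\lambda\int\ell\,p_0\Big(\frac{\nu u}{\lambda\ell}\Big)\cl(d\ell).
$$

{\bf PROBE($d$), $d\ge2$.}
The router probes up to $d-1$ independent random servers, and sends the customer to the first idle one.
If all are busy, the customer is blind.
Equivalently, it samples $d$ servers and prefers an idle one.
The number of routers and their loads are irrelevant.
With one pool, and probes made with replacement, this is equivalent to the threshold policy of \cite{ELZ86} with threshold one. Here
$$
K(u)=\lambda\sum_{k=0}^{d-2}(1-u)^k,\qquad A(u)=\lambda(1-u)^{d-1}.
$$

{\bf SLOT: many routers.}
There is one pool, and there are $R$ equally loaded routers, with $n/R\to\gamma\in(0,\infty)$.
Each idle server has one pull-message, and each router holds at most one.
A new message is passed on until it reaches an empty router; if there is none, it is kept aside until there is.
Messages are used and deleted as above.
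Exactly $\min\{R,nu^n\}$ routers hold a message. Hence $x^n(\cdot)$ is the same as under the memoryless algorithm in which a customer is informed with probability $\min\{1,nu^n/R\}$, and we identify the two. Here
$$
K(u)=\lambda\min\{\gamma,1/u\},\qquad A(u)=\lambda(1-\gamma u)^+ .
$$

\begin{lem}
\label{lem-examples}
PULL($B$), PROBE($d$) and SLOT are idle-seeking, with the functions $K$ and $A$ given above.
\end{lem}

\subsection{Main results}

Define
\beql{eq-Y}
Y_j(u)=\frac{(1-\theta_jA(u))^+}{1+\theta_jK(u)},\qquad G(u)=\sum_j\beta_jc_jY_j(u).
\end{equation}
Thus $Y_j(u)$ is the long-run idle fraction of a server in pool $j$ which receives customers at rate $c_jA(u)$ when busy, and at rate $c_jA(u)+c_jK(u)$ when idle.
By \eqn{eq-mono}, $Y_j$ is non-decreasing.

\begin{lem}
\label{lem-fixed}
The equation $G(u)=u$ has a unique solution $u^*$ in $[0,1]$, and $G(u)<u$ for $u>u^*$.
Put $A^*=A(u^*)$ and $y^*_j=Y_j(u^*)$. If
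\beql{eq-stable}
\max_j\theta_jA^*<1,
\end{equation}
then $y_j^*>0$ for all $j$, and $\sum_j\beta_j(1-y^*_j)/\tau_j=\lambda$.
\end{lem}

{\em Proof.}
Since $A(0)=\lambda$, condition \eqn{eq-load} gives $\theta_jA(0)<1$ for some $j$, so $G(0)>0$.
Also $G(1)<1$. Hence there is a solution $u^*$, and any solution is in $(0,1)$. Let
$$
\Theta(u)=A(u)+K(u)G(u)=\sum_j\beta_jc_j\max\Big\{A(u),\ \frac{A(u)+K(u)}{1+\theta_jK(u)}\Big\}.
$$
Then $\Theta(u)-\lambda=K(u)(G(u)-u)$.
The $j$-th maximum is non-decreasing in each of $A$ and $K$, and strictly increasing in each where $\theta_jA<1$.
Let $u>u^*$. Neither $A(u)$ nor $K(u)$ exceeds its value at $u^*$, and one of them is smaller, because $A+uK=\lambda$.
Since $G(u^*)>0$, we have $\theta_jA^*<1$ for some $j$. Therefore $\Theta(u)<\Theta(u^*)=\lambda$, that is, $G(u)<u$.
This also proves uniqueness.
Under \eqn{eq-stable}, the $j$-th term of $\Theta(u^*)$ equals $\beta_j(1-y_j^*)/\tau_j$.
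$\Box$

Suppose \eqn{eq-stable} holds. Let $V_j$ be the stationary workload in the $M/GI/1$ queue with arrival rate $c_jA^*$ and service time distribution $F_j$.
It is also the stationary first-come-first-served (FCFS) waiting time in that queue.
Let $\xi^e_j$ be independent of $V_j$, with density $(1-F_j(w))/\tau_j$.
The {\em equilibrium point} $x^*\in\cx$ is
\beql{eq-xstar}
x^*_j=y^*_j\,\delta_0+(1-y^*_j)\,Dist[V_j+\xi^e_j].
\end{equation}

The first main result is the stability threshold.

\begin{thm}
\label{thm-stab}
Consider an idle-seeking algorithm.\\
(i) If \eqn{eq-stable} holds, then $S^n(\cdot)$ is positive Harris recurrent for all large $n$.\\
(ii) If $\max_j\theta_jA^*>1$, then for all large $n$ it has no stationary distribution.
\end{thm}

The second identifies the steady state.

\begin{thm}
\label{thm-main}
Under an idle-seeking algorithm and condition \eqn{eq-stable}, $x^n(\infty)\Rightarrow x^*$, and $y^n_j(\infty)\Rightarrow y^*_j$ for each $j$.
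\end{thm}

\begin{cor}
\label{cor-wait}
Under the assumptions of Theorem~\ref{thm-main}, the following holds in steady state as $n\to\infty$.\\
(i) The probability that a customer is sent to pool $j$ converges to $q_j=\beta_j(1-y^*_j)/(\lambda\tau_j)$.
Given that it is, the probability that its FCFS waiting time exceeds $w$ converges to $\pr\{V_j>w\}$, for every $w\ge0$.\\
(ii) If, for all $j$, $\lambda\theta_j<1$ and $F_j$ has a finite second moment, then the mean FCFS waiting time converges to $\sum_jq_j\E V_j$.\\
(iii) If the algorithm is symmetric within each pool, then the workloads of any fixed number of servers are asymptotically independent, with distribution $x^*_j$ in pool $j$.
\end{cor}

\subsection{Discussion}

If the weights are proportional to the service rates, then all $\theta_j$ equal $\theta=(\sum_j\beta_j/\tau_j)^{-1}$, and $\lambda\theta<1$ by \eqn{eq-load}.
So \eqn{eq-stable} holds at every subcritical load, and $u^*=1-\lambda\theta$.
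With oblivious weights, \eqn{eq-stable} says that the blind flow must not overload the slowest pool.

For a single pool with mean service time $1$, we have $A^*=A(1-\lambda)$.
This is both the reduced arrival rate and the limiting probability of waiting. For PULL($B$), PROBE($d$) and SLOT it equals, respectively,
$$
\lambda\int \ell\,\Big[\sum_{k=0}^B\Big(\frac{\nu(1-\lambda)}{\lambda\ell}\Big)^k\Big]^{-1}\cl(d\ell),
\qquad \lambda^d,\qquad \lambda\big(1-\gamma(1-\lambda)\big)^+ ,
$$
whatever the service time distribution is.
If that distribution has second moment $s_2$, the limiting mean waiting time is $A^*s_2/[2(1-A^*)]$.
For one router and exponential service times, this recovers the delay found in \cite{GTZ18}.

\section{Fluid limits}
\label{sec-fluid}

Let $a(\cdot)$ and $\kappa(\cdot)$ be bounded, measurable, non-negative functions of time, and let $F$ be a service time distribution.
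An {\em $(a,\kappa)$-server} is the following Markov process $W(\cdot)$ on $[0,\infty]$.
It decreases at unit rate while positive, and it makes upward jumps with distribution $F$ at rate $a(t)+\kappa(t)\one\{W(t)=0\}$.
The state $\infty$ is absorbing.

\begin{definition}[Fluid sample path]
\label{def-fsp}
For a continuous $\cx$-valued function $x(\cdot)$ on $[0,\infty)$ or on $\R$, put
$$
y_j(t)=x_j(t)(\{0\}),\quad u(t)=\sum_j\beta_jc_jy_j(t),\quad a_j(t)=c_jA(u(t)),\quad \kappa_j(t)=c_jK(u(t)).
$$
We call $x(\cdot)$ a {\em fluid sample path} (FSP) if, for all $j$ and $s<t$, the $(a_j,\kappa_j)$-server with service time distribution $F_j$, started at time $s$ with distribution $x_j(s)$, has distribution $x_j(t)$ at time $t$.
A {\em stationary FSP} is a random FSP on $\R$ whose law is invariant under time shifts.
\end{definition}

\begin{lem}
\label{lem-fluid}
For arbitrary initial distributions, every subsequence of $n$ has a further subsequence along which $x^n(\cdot)\Rightarrow x(\cdot)$, uniformly on compact sets, where $x(\cdot)$ is w.p.1 an FSP.
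Jointly with this, $y^n_j(\cdot)\Rightarrow y_j(\cdot)$ in $L^1[0,T]$, for all $j$ and $T$.
\end{lem}

{\em Proof.}
Let $\Lambda^n(t)$ be the number of arrivals by time $t$.
If $|f|\le1$ and $f$ is $1$-Lipschitz, then for $s<t$
$$
|x^n_j(t)[f]-x^n_j(s)[f]|\le t-s+2[\Lambda^n(t)-\Lambda^n(s)]/N_j .
$$
Since $\cx$ is compact, the sequence $x^n(\cdot)$ is tight and its limits are continuous.
By the Skorohod representation, we may assume that a subsequence converges w.p.1. The other limits below hold in probability.

Let $g_\epsilon(w)=(1-w/\epsilon)^+$. Between two arrivals to a server, its workload spends at most $\epsilon$ time units in $(0,\epsilon)$. Hence
$$
\int_0^T\big|x^n_j(t)[g_\epsilon]-y^n_j(t)\big|\,dt\le\epsilon\,[1+\Lambda^n(T)/N_j].
$$
Letting $n\to\infty$ and then $\epsilon\downarrow0$, we get $y^n_j\to y_j$ in $L^1[0,T]$.
By \eqn{eq-rate} and \eqn{eq-blind}, for every $t$,
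\beql{eq-cumul}
c_j\int_0^t\alpha^n(s)\,ds\to\int_0^ta_j(s)\,ds,\qquad
D^n_j(t)/N_j\to\int_0^t\kappa_j(s)y_j(s)\,ds .
\end{equation}

Fix $j$, and a continuous function $f$ on $[0,\infty]$. Put
$$
f_t(w)=f((w-t)^+),\qquad \Delta f_t(w)=\int[f_t(w+v)-f_t(w)]\,F_j(dv).
$$
The function $\Delta f_t(w)$ is jointly continuous.
On $[0,t]$, the function $s\mapsto f_{t-s}(W^n_i(s))$ is constant between arrivals to server $i$. Summing its jumps over the pool, we obtain
$$
x^n_j(t)[f]=x^n_j(0)[f_t]+\int_0^tc_j\alpha^n(s)\,x^n_j(s)[\Delta f_{t-s}]\,ds
+\frac1{N_j}\int_0^t\Delta f_{t-s}(0)\,dD^n_j(s)+M^n,
$$
where the martingale term $M^n$ has variance $O(1/n)$. By \eqn{eq-cumul},
\beql{eq-mild}
x_j(t)[f]=x_j(0)[f_t]+\int_0^t\Big(a_j(s)\,x_j(s)[\Delta f_{t-s}]+\kappa_j(s)\,x_j(s)(\{0\})\,\Delta f_{t-s}(0)\Big)ds .
\end{equation}
This holds w.p.1 for a countable dense set of pairs $(f,t)$, and then for all of them.

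Regard $a_j$ and $\kappa_j$ as given, so that \eqn{eq-mild} is linear in $x_j$.
By the same computation, it is satisfied by the marginals of the $(a_j,\kappa_j)$-server started with distribution $x_j(0)$.
The total variation distance $e(t)$ between two solutions satisfies $e(t)\le 2\sup(a_j+\kappa_j)\int_0^te(s)\,ds$, so it is zero.
The Markov property of the server now shows that $x(\cdot)$ is an FSP.
$\Box$

We will apply Lemma~\ref{lem-fluid} in two situations.
In the first, $S^n(0)$ has a stationary distribution.
In the second, it has the distribution of the process at an independent time, uniform in $[0,T_n]$, where $T_n\to\infty$.
A time shift by $t$ then changes the law of the process by $O(t/T_n)$ in total variation.
In both situations the limit is a stationary process, and so it extends to a stationary FSP on $\R$.

\section{Busy periods along a stationary FSP}
\label{sec-busy}

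In this section $x(\cdot)$ is a stationary FSP. We fix a pool $j$ and drop its index.
Symbols $\pr,\E$ refer to the law of the FSP, while $\bP,\bE$ refer to auxiliary queues constructed for a given realization of it.
All statements hold w.p.1.
We will use the fact that a bounded stationary process with monotone paths is constant in time.

Put $H(t)=a(t)+\kappa(t)$, and let $C$ be a constant that bounds $H$.
Let $X(s,t)$ be the work brought in $(s,t]$ by a Poisson process of rate $a(\cdot)$ on $\R$, with service times distributed as $F$.
Let $\xi$ be one more independent service time.
A busy server receives customers at rate $a(\cdot)$, whatever $\kappa(\cdot)$ is. So a busy period that begins at time $s$ ends at a time distributed as
$$
T_s=\inf\{t>s:\ \xi+X(s,t)\le t-s\}\in(s,\infty].
$$
We compare the server with one that receives only blind customers. Define
$$
W^0(t)=\sup_{s\le t}\,[X(s,t)-(t-s)]\in[0,\infty],\qquad m(t)=\bP\{W^0(t)=0\}.
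$$
The process $W^0(\cdot)$ is an $(a,0)$-server on $\R$, and $m(\cdot)$ is a stationary process.

\begin{lem}
\label{lem-last}
We have $y(t)\le m(t)$ for all $t$. There are random variables $\omega,\omega^0\in[0,1]$ such that, for all $t$,
\beql{eq-last}
y(t)+\int_{-\infty}^tH(s)y(s)\,\bP\{T_s>t\}\,ds=1-\omega,
\end{equation}
\beql{eq-last0}
m(t)+\int_{-\infty}^ta(s)m(s)\,\bP\{T_s>t\}\,ds=1-\omega^0 .
\end{equation}
\end{lem}

{\em Proof.}
Start the $(a,\kappa)$-server at time $s_0$ with distribution $x(s_0)$.
Construct it from the input $X$, together with extra customers that arrive at rate $\kappa(\cdot)$ when it is idle.
Its workload at time $t$ is at least $\sup_{s_0\le s\le t}[X(s,t)-(t-s)]$. Letting $s_0\to-\infty$ gives $y(t)\le m(t)$.

Busy periods of this server begin at mean rate $H(s)y(s)$. Decomposing according to the beginning of the busy period in progress at time $t$, we get
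\beql{eq-decomp}
y(t)+\int_{s_0}^tH(s)y(s)\,\bP\{T_s>t\}\,ds+\bP\{\mbox{the server is busy throughout }[s_0,t]\}=1 .
\end{equation}
The integral is monotone in $s_0$, so the last term has a limit $\omega(t)$ as $s_0\to-\infty$.
This limit is stationary and non-increasing in $t$, hence constant.
The same argument for $W^0$ gives \eqn{eq-last0}.
$\Box$

Consider the measure on pairs (beginning of a busy period, its end) given by
$$
\Pi(ds,dt)=m(s)\,ds\;\bP\{T_s\in dt\}.
$$
The next lemma is the self-averaging property (cf. \cite{RS05,RSV06}): if busy periods begin at rate $m(\cdot)$, then they also end at rate $m(\cdot)$.

\begin{lem}
\label{lem-self}
The measure $\Pi$ gives no mass to $t=\infty$. Its marginals are $m(s)\,ds$ and $m(t)\,dt$.
\end{lem}

{\em Proof.}
Let $I(t)=\int_0^t\one\{W^0(s)=0\}\,ds$, $t\in\R$.
When averaged over the FSP, the integrand is a stationary process.
By the ergodic theorem, w.p.1 either $I\equiv0$, or $I$ maps $\R$ onto $\R$.
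In the first case all integrals against $dI$ vanish.
In the second, put $I^{-1}(\sigma)=\inf\{t:I(t)\ge\sigma\}$. The map $I$ carries $dI$ to Lebesgue measure, and $I^{-1}$ carries it back.

If $W^0(s)=0$, then $I(t)-I(s)=\sup_{s\le t'\le t}[t'-s-X(s,t')]$ for $t\geq s$, and therefore
$$
T_s=I^{-1}(I(s)+\xi).
$$
The event $\{W^0(s)=0\}$ is independent of $T_s$, because it depends only on the arrivals up to time $s$.
Let $\psi\ge0$ be a Borel function on $\R\cup\{\infty\}$. Then
\begin{align*}
\int m(s)\,\bE\psi(T_s)\,ds
&=\bE\int\psi\big(I^{-1}(I(s)+\xi)\big)\,dI(s)
=\bE\Big[\one\{I\not\equiv0\}\int_\R\psi\big(I^{-1}(\sigma+\xi)\big)\,d\sigma\Big]\\
&=\bE\Big[\one\{I\not\equiv0\}\int_\R\psi\big(I^{-1}(\sigma)\big)\,d\sigma\Big]
=\bE\int_\R\psi\,dI=\int_\R\psi(t)m(t)\,dt .
\end{align*}
The third equality is the translation invariance of Lebesgue measure.
$\Box$

Put $\zeta=y/m$ where $m>0$, and $\zeta=0$ elsewhere. Put $h=H\zeta$. Then $0\le\zeta\le1$ and $hm=Hy$.

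\begin{lem}
\label{lem-deriv}
The functions $y$ and $m$ are Lipschitz with constant $C$, and
\beql{eq-deriv}
y'(t)\,dt=\int_s[h(s)-h(t)]\,\Pi(ds,dt),\qquad
m'(t)\,dt=\int_s[a(s)-a(t)]\,\Pi(ds,dt).
\end{equation}
Moreover, $y'+Hy\ge0$ almost everywhere, and either $y\equiv0$ or $y(t)>0$ for all $t$.
\end{lem}

{\em Proof.}
Subtracting \eqn{eq-last} at two times $t_1<t_2$ gives
$$
y(t_2)-y(t_1)=\int_{\R\times(t_1,t_2]}h(s)\,\Pi(ds,dt)-\int_{t_1}^{t_2}h(t)m(t)\,dt .
$$
By Lemma~\ref{lem-self}, the last term is the integral of $h(t)$ against $\Pi$ over the same set, and both terms lie in $[0,C(t_2-t_1)]$.
This proves the claims about $y'$. Those about $m'$ follow in the same way from \eqn{eq-last0}.
Since $y'\ge-Cy$, the stationary process $\one\{y(t)>0\}$ is non-decreasing, hence constant.
$\Box$

Let $\ca$ be the shift-invariant event on which $y$ is everywhere positive.
On $\ca$, the function $\zeta$ is positive and locally Lipschitz.
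Let $Z(t)$ and $\Phi(s,t)$ be functionals of the FSP that commute with time shifts. Define
$$
\av[Z]=\E\Big[\one_\ca\int_0^1Z(t)\,dt\Big],\qquad
\langle\Phi\rangle=\E\Big[\one_\ca\int_{\R\times(0,1]}\Phi(s,t)\,\Pi(ds,dt)\Big].
$$
In the definition of $\langle\Phi\rangle$ we may replace $\R\times(0,1]$ by $(0,1]\times\R$.
Indeed, by stationarity, the square $(k,k+1]\times(0,1]$ contributes as much as $(0,1]\times(-k,1-k]$.
Hence Lemmas~\ref{lem-self} and \ref{lem-deriv} give, for every bounded $Z$,
\beql{eq-equal}
\langle Z(s)\rangle=\langle Z(t)\rangle,
\end{equation}
\beql{eq-pair}
\big\langle[h(s)-h(t)]Z(t)\big\rangle=\av[y'Z],\qquad
\big\langle[a(s)-a(t)]Z(t)\big\rangle=\av[m'Z].
\end{equation}
We also need one unbounded case.

\begin{lem}
\label{lem-log}
$\big\langle h(s)\,[\log\zeta(t)-\log\zeta(s)]\big\rangle=\av[\zeta m']$, and both terms on the left are integrable.
\end{lem}

{\em Proof.}
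The functions $h\log\zeta$ and $y\log\zeta$ are bounded by a constant, because $\zeta\log\zeta$ is and $y\le\zeta$. On $\ca$,
$$
(y\log\zeta)'=y'\log\zeta+y'-\zeta m' .
$$
Therefore $\int_0^1y'\log\zeta\,dt$ is bounded by a constant, and $\av[y'\log\zeta]=\av[\zeta m']$ by stationarity.
By \eqn{eq-deriv}, the $t$-marginal of $h(s)\Pi(ds,dt)$ is $(y'+Hy)\,dt$.
Since $\log\zeta\le0$,
$$
\langle h(s)\log\zeta(t)\rangle=\av[(y'+Hy)\log\zeta],
$$
and this is finite. By \eqn{eq-equal}, $\langle h(s)\log\zeta(s)\rangle=\av[Hy\log\zeta]$. It remains to subtract.
$\Box$

\section{Stationary FSPs do not oscillate}
\label{sec-const}

Define the continuous function
$$
\Psi(v)=\int_0^v\frac{dK(z)}{K(z)+A(z)},\qquad 0\le v\le1,
$$
where the integral is a Stieltjes one. For all $v,w\in[0,1]$,
\beql{eq-Psi}
\Psi(w)-\Psi(v)\ \le\ \int_v^w\frac{dK(z)}{K(z)+A(v)}\ =\ \log\frac{K(w)+A(v)}{K(v)+A(v)} .
\end{equation}
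Indeed, if $w>v$, then $dK\le0$ and $A(z)\le A(v)$ on $[v,w]$.
If $w<v$, we integrate against $-dK\ge0$ over $[w,v]$, where $A(z)\ge A(v)$.

\begin{lem}
\label{lem-const}
For a stationary FSP, w.p.1 each $y_j(\cdot)$ is constant in time.
\end{lem}

{\em Proof.}
Each $y_j$ is Lipschitz, and hence so is $u$. For any continuous function $\phi$, stationarity of the antiderivative of $\phi$ at $u(t)$ gives
\beql{eq-exact}
\sum_j\beta_jc_j\,\av_j[y_j'\,\phi(u)]=\E\int_0^1u'(t)\,\phi(u(t))\,dt=0 .
\end{equation}
Here $\av_j$ is the average $\av$ for pool $j$, and we used that $y_j\equiv0$ outside the event $\ca$ of that pool.
We apply \eqn{eq-exact} twice, with $\phi=\Psi$ and with $\phi=A$. Each time we show that no term of the sum is positive.

Step 1. Fix a pool and drop its index. On $\ca$ define
$$
\rho(s,t)=\frac{\zeta(t)\,[\kappa(t)+a(s)]}{\zeta(s)\,[\kappa(s)+a(s)]} .
$$
The denominator is $h(s)$, so
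\beql{eq-rho}
h(s)[\rho(s,t)-1]=h(t)-h(s)+\zeta(t)[a(s)-a(t)] .
\end{equation}
By \eqn{eq-equal} and \eqn{eq-pair},
\beql{eq-first}
\big\langle h(s)[\rho-1]\big\rangle=\av[\zeta m'] .
\end{equation}
Next, \eqn{eq-Psi} with $v=u(s)$ and $w=u(t)$ gives
$$
\log\rho(s,t)\ge\log\zeta(t)-\log\zeta(s)+\Psi(u(t))-\Psi(u(s)) .
$$
Multiply by $h(s)$ and average.
By \eqn{eq-equal}, $\langle h(s)\Psi(u(s))\rangle=\langle h(t)\Psi(u(t))\rangle$.
So Lemma~\ref{lem-log} and \eqn{eq-pair} yield
\beql{eq-second}
\big\langle h(s)\log\rho\big\rangle\ge\av[\zeta m']+\av[y'\Psi(u)] .
\end{equation}
When we subtract \eqn{eq-first} from \eqn{eq-second}, the term $\av[\zeta m']$ cancels. We obtain the entropy inequality
\beql{eq-entropy}
\av[y'\Psi(u)]\ \le\ -\big\langle h(s)\,[\rho-1-\log\rho]\big\rangle\ \le\ 0 .
\end{equation}

This holds for each pool. By \eqn{eq-exact} with $\phi=\Psi$, it must hold with equality for each pool.
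On $\ca$ we have $h>0$. Therefore, w.p.1 on $\ca$, $\rho=1$ almost everywhere with respect to $\Pi$; stationarity extends this from $t\in(0,1]$ to all $t$.
Then the right-hand side of \eqn{eq-rho} vanishes, and \eqn{eq-deriv} gives $y'=\zeta m'$.
In other words, $\zeta=y/m$ is constant in time.

Step 2. We now use $y'=\zeta m'$ with $\zeta$ constant in time. By \eqn{eq-pair}, and by \eqn{eq-equal} with $Z=\zeta a^2$,
$$
\av[y'a]=\big\langle\zeta\,[a(s)-a(t)]\,a(t)\big\rangle=-\tfrac12\big\langle\zeta\,[a(s)-a(t)]^2\big\rangle\le0 .
$$
Since $a_j=c_jA(u)$, equation \eqn{eq-exact} with $\phi=A$ forces equality for each pool.
Hence on $\ca$ we have $a(s)=a(t)$ almost everywhere with respect to $\Pi$.
By \eqn{eq-deriv}, $m$ is constant, and so is $y=\zeta m$.
$\Box$

An FSP may have mass at infinite workloads, so Lemma~\ref{lem-const} does not by itself identify the constants. It does bound them.

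\begin{lem}
\label{lem-bound}
For a stationary FSP, w.p.1, $u\le u^*$ and $y_j\le y^*_j$ for all $j$.
If \eqn{eq-stable} holds, then $x(\cdot)\equiv x^*$ on the event that $y_j=y^*_j$ for all $j$.
\end{lem}

{\em Proof.}
By Lemma~\ref{lem-const}, the rates $a_j$ and $\kappa_j$ are constant.
So $T_s-s$ is an $M/GI/1$ busy period. Its mean is $\tau_j/(1-a_j\tau_j)$ if $a_j\tau_j<1$, and is infinite otherwise.
In both cases \eqn{eq-last} gives
$$
y_j=(1-\omega_j)\,Y_j(u).
$$
Hence $u\le G(u)$, and $u\le u^*$ by Lemma~\ref{lem-fixed}. Then $y_j\le Y_j(u)\le y_j^*$.

If $y_j=y^*_j>0$ for all $j$, then $u=u^*$ and $\omega_j=0$.
Thus the last term in \eqn{eq-decomp} tends to zero.
The same decomposition, applied to the event that the workload is in a given subset of $(0,\infty]$, shows that the restriction of $x_j(t)$ to $(0,\infty]$ is proportional to the mean occupation measure of the workload during one busy period.
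By the Pollaczek--Khinchine formula, that measure, normalized, is $Dist[V_j+\xi^e_j]$.
$\Box$

\section{Proof of Theorem~\ref{thm-stab}}
\label{sec-proof-stab}

We first prove convergence of long-run averages, which does not presuppose stability.
As in \cite{St17}, we use the fact that the departure rate cannot exceed the arrival rate.
Let $\mbox{dist}$ be a metric on $\cx$, and put
$$
e^n(t)=\mbox{dist}(x^n(t),x^*)+\sum_j|y^n_j(t)-y^*_j| .
$$

\begin{lem}
\label{lem-average}
Under \eqn{eq-stable},
$$
\lim_{n\to\infty}\ \sup_{S^n(0)}\ \limsup_{T\to\infty}\ \frac1T\int_0^T\E e^n(t)\,dt=0 .
$$
\end{lem}

{\em Proof.}
Suppose not. Then, along a subsequence, there are initial states and times $T_n$ for which the average over $[0,T_n]$ is at least some $\epsilon>0$.
The times $T_n$ can be taken as large as we like.
The work done by a pool is at most its initial work plus the work sent to it.
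The mean of the latter is $\tau_j$ times the mean number of customers sent to the pool.
So we can choose $T_n\ge n$ such that
$$
\frac1{T_n}\int_0^{T_n}\E\sum_j\beta_j(1-y^n_j(t))/\tau_j\,dt\le\lambda+1/n .
$$
Restart the process at a uniform time in $[0,T_n]$.
By Lemma~\ref{lem-fluid}, along a further subsequence it converges to a stationary FSP, which satisfies
$$
\E\sum_j\beta_j(1-y_j)/\tau_j\le\lambda=\sum_j\beta_j(1-y^*_j)/\tau_j .
$$
By Lemma~\ref{lem-bound}, $y_j\le y_j^*$. So $y_j=y^*_j$ for all $j$, and $x(\cdot)\equiv x^*$, w.p.1.
Hence $\E\int_0^1e^n(t)\,dt\to0$ for the restarted process.
This quantity differs from the original average by $O(1/T_n)$, a contradiction.
$\Box$

Let $X_i(T)$ be the work brought by blind customers to server $i$, in pool $j$, during $(0,T]$.
For fixed $n$, uniformly in the initial state,
\beql{eq-lln}
\E\Big|X_i(T)-\theta_j\int_0^T\alpha^n(t)\,dt\Big|=o(T),\qquad T\to\infty .
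\end{equation}
To see this, split the service times at a level $b$.
Those below $b$ contribute a martingale with variance $O(b^2T)$.
The others contribute at most $2\lambda c_jT\int_{(b,\infty)}v\,F_j(dv)$.

{\em Proof of Theorem~\ref{thm-stab}(i).}
Let $\theta=\max_j\theta_j$.
Apply Lemma~\ref{lem-average}, and apply \eqn{eq-blind} on consecutive unit intervals.
We find $\eta>0$ such that, for all large $n$ and all initial states,
\beql{eq-slack}
\limsup_{T\to\infty}\frac\theta T\int_0^T\E\alpha^n(t)\,dt\le1-3\eta .
\end{equation}
Fix such an $n$. By \eqn{eq-lln}, we can choose $L$ so that, for all initial states,
$$
\E\max_iX_i(L)\le\theta\int_0^L\E\alpha^n(t)\,dt+\eta L .
$$
Let $M(t)=\max_iW^n_i(t)$, and let $U$ be the total work that arrives in $(0,L]$.
It is stochastically bounded by an integrable random variable $\bar U$, whose law does not depend on the initial state.
A server with $W^n_i(0)>L$ stays busy during $[0,L]$, and so receives only blind customers.
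Any other server has workload at most $L+U$ at time $L$. Therefore
$$
M(L)-M(0)\le-L+\max_iX_i(L)+(2L+U-M(0))^+ .
$$
Choose $b$ with $\E(2L+\bar U-b)^+\le\eta L$, and put $C_1=2L+\E\bar U$. Then, for every initial state,
$$
\E M(L)-M(0)\le-L+\theta\int_0^L\E\alpha^n(t)\,dt+2\eta L+C_1\one\{M(0)\le b\} .
$$
Sum this over consecutive intervals of length $L$. Using $M\ge0$ and \eqn{eq-slack}, we obtain
$$
\liminf_{N\to\infty}\frac1N\sum_{k<N}\pr\{M(kL)\le b\}\ge\eta L/C_1 .
$$
From a state with $M\le b$, all servers are idle $b$ time units later with probability at least $e^{-\lambda nb}$.
There are finitely many states with all servers idle, each leads to $o$, and the holding time in $o$ is exponential.
Consequently there is $p>0$ such that, for every initial state,
$$
\liminf_{T\to\infty}\frac1T\int_0^T\pr\{S^n(t)=o\}\,dt\ge p .
$$
So $o$ is reached from every state with probability at least $p$, and therefore w.p.1.
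The visits to $o$ are regeneration times, and the last display shows that the mean cycle length is finite.
$\Box$

{\em Proof of Theorem~\ref{thm-stab}(ii).}
Let $\theta_jA^*>1$, and suppose a stationary distribution exists for infinitely many $n$.
Consider the stationary processes.
By Lemmas~\ref{lem-fluid} and \ref{lem-bound}, and by \eqn{eq-blind}, along a subsequence $\E\alpha^n(\infty)\to\E A(u)\ge A^*$.
So $\theta_j\E\alpha^n(\infty)>1$ for some $n$.
For a server $i$ in pool $j$ we have $X_i(T)\le T+W^n_i(T)$, and $W^n_i(T)/T\to0$ in probability by stationarity.
Since $\alpha^n$ is bounded, \eqn{eq-lln} gives $\theta_j\E\alpha^n(\infty)\le1$, a contradiction.
$\Box$

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof-main}

By Theorem~\ref{thm-stab}(i), for large $n$ the long-run average in Lemma~\ref{lem-average} equals $\E e^n(\infty)$.
Hence $\E e^n(\infty)\to0$, which is the statement of the theorem.
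$\Box$

{\em Proof of Corollary~\ref{cor-wait}.}
(i) By \eqn{eq-blind} and Theorem~\ref{thm-main}, $\E\alpha^n(\infty)\to A^*$.
Together with \eqn{eq-rate}, this shows that the probability of being sent to pool $j$ converges to $\beta_jc_j[A^*+K(u^*)y^*_j]/\lambda$, which equals $q_j$.
Only blind customers can wait. So the probability of being sent to pool $j$ and waiting longer than $w$ is
\beql{eq-wait}
\frac{\beta_jc_j}{\lambda}\,\E\big[\alpha^n(\infty)\,x^n_j(\infty)((w,\infty))\big].
\end{equation}
The second factor in the expectation converges in probability to the constant $(1-y^*_j)\pr\{V_j+\xi^e_j>w\}$.
For $w>0$ this is because $x_j^*$ has no atom at $w$, and for $w=0$ because $y^n_j(\infty)\Rightarrow y^*_j$.
The Pollaczek--Khinchine formula gives $\pr\{V_j>w\}=\theta_jA^*\,\pr\{V_j+\xi^e_j>w\}$.
Thus \eqn{eq-wait} converges to $q_j\pr\{V_j>w\}$.

(ii) We use the busy period bound of \cite{FS17}.
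A busy server in pool $j$ receives customers with intensity at most $c_j\lambda$.
So the mean time that its workload spends above $w$ in one busy period is at most the corresponding mean $\varphi_j(w)$ for the $M/GI/1$ queue with this arrival rate.
Under the stated assumptions, $\varphi_j$ is integrable.
Busy periods begin at total rate at most $\lambda n$, and hence $\E x^n_j(\infty)((w,\infty))\le\lambda\varphi_j(w)/\beta_j$.
It remains to integrate \eqn{eq-wait} over $w$, using dominated convergence.

(iii) The stationary distribution is unique, so it is exchangeable within each pool.
Fixed servers therefore have the same joint law as servers sampled without replacement from their pools.
The empirical distributions converge to the non-random limit $x^*$, and the claim follows.
$\Box$

\section{Proof of Lemma~\ref{lem-examples}}
\label{sec-alg-proof}

For PROBE($d$) and SLOT there is no memory, and \eqn{eq-mono} is clear.
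The intensity of $D^n_j/N_j$ is $c_jK(u^n)y^n_j$, exactly for PROBE($d$), and up to a uniform $o(1)$ error for SLOT.
The associated martingale has variance $O(1/n)$, which gives \eqn{eq-rate}.

Consider PULL($B$). The function $p_B$ is increasing, $p_0$ is decreasing, and $z(1-p_B(z))=1-p_0(z)$.
Since $\cl$ has mean $1$, this gives $A(u)=\lambda-uK(u)$ and \eqn{eq-mono}.
For $o$ we take the state with all servers idle and no stored messages.
It is reached if the next arrivals use up the stored messages, and no other arrival or message occurs until these customers are served.
It remains to verify \eqn{eq-rate}, which we do by a standard averaging argument.
Fix $t$. All estimates below are in $L^1$, uniformly in the initial state and in $r$.

Let $k_r(s)$ be the number of messages at router $r$.
At most $RB=o(n)$ messages are stored at any time, so blind customers cause deletions at total rate $o(n)$.
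Therefore $D^n_j(t)$ differs by $o(n)$ from the number of messages from pool $j$ that get stored during $(0,t]$. Compensating the latter,
\beql{eq-stored}
\frac{D^n_j(t)}{N_j}=\frac{\nu c_j}R\sum_r\int_0^ty^n_j(s)\,\one\{k_r(s)<B\}\,ds+o(1).
\end{equation}

Let $\cg_{u,\ell}$ be the generator of the birth-death chain on $\{0,\dots,B\}$ with birth rate $\nu u$ and death rate $\lambda\ell$.
Its stationary distribution is $(p_k(\nu u/(\lambda\ell)))_k$. So the equation
$$
\cg_{u,\ell}\,v_{u,\ell}(k)=\one\{k<B\}-1+p_B\big(\nu u/(\lambda\ell)\big),\qquad v_{u,\ell}(0)=0,
$$
has a solution.
Its increments in $k$ are found recursively from $k=B$ downwards, each time dividing by $\lambda\ell$.
Hence $v$ is bounded and Lipschitz in $u\in[0,1]$, uniformly in the relevant $\ell$.

Up to $O(1)$ terms, the jump rates of $k_r$ are those of $(n/R)\,\cg_{u^n,\ell_r}$.
Consider the bounded process $y^n_j(s)\,v_{u^n(s),\ell_r}(k_r(s))$ on $[0,t]$.
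The variables $y^n_j$ and $u^n$ make $O(n)$ jumps of size $O(1/n)$, and these change the process by $O(1)$ in total.
The jumps of $k_r$, taken with $y^n_j$ and $u^n$ at their pre-jump values, contribute
$$
\frac nR\int_0^ty^n_j(s)\,\cg_{u^n(s),\ell_r}v_{u^n(s),\ell_r}(k_r(s))\,ds+O(1),
$$
plus a martingale with variance $O(n/R)$. So the integral in this display is $O(\sqrt{R/n})$.
We may therefore replace $\one\{k_r(s)<B\}$ in \eqn{eq-stored} by $1-p_B(\nu u^n(s)/(\lambda\ell_r))$.
Finally, $(\nu/R)\sum_r[1-p_B(\nu u/(\lambda\ell_r))]\to K(u)$ uniformly in $u$. This proves \eqn{eq-rate}.
$\Box$

\section{Conclusions}
\label{sec-concl}

For idle-seeking algorithms, limited information at the routers has one effect in the many-server limit: each busy server receives a Poisson flow, whose constant rate is found from a scalar equation.
This holds for heterogeneous pools, for all service time distributions with finite means, and at all loads below the stability threshold.
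The monotonicity of the process, on which \cite{St17} relies, is replaced by monotonicity of the two rate functions.

Our results do not decide stability when $\max_j\theta_jA^*=1$.
They also leave open the original JIQ algorithm of \cite{Lu11} with a number of routers proportional to $n$.
There the blind routing rate depends on the history of the idle fraction.
The identities of Section~\ref{sec-busy} hold for any bounded stationary rates, but inequality \eqn{eq-Psi} would have to be replaced by one that involves the states of the routers.

\end{document}
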